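\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\LIL}{\mathrm{LIL}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bH}{\mathbf H}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{A short proof of Makarov's principle for quasidisks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ivrii says that, for conformal maps with a $k$-quasiconformal
extension, the asymptotic variance, the law of the iterated logarithm and the
integral means spectrum near the origin all lead to one universal constant.
We give a short, self-contained proof. Cauchy's theorem, applied to
$(\log f')^2$, shows that the associated dyadic martingale fluctuates equally
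in all directions. The three universal bounds are then compared directly with
the largest variance that this martingale can accumulate in $n$ steps.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\mathbb D\to\mathbb C$ be a conformal map and $b=\log f'$. Since
N.~Makarov's 1985 work on harmonic measure \cite{M85}, it has been customary to
compare $b(re^{i\theta})$, for a random angle $\theta$, with a random walk
after about $\log\frac1{1-r}$ steps. The variance of one step can be read off
from the second moment of a walk, from its almost sure growth, or from its
exponential moments. The corresponding quantities for $b$ are:
\begin{itemize}
\item the \emph{asymptotic variance}
\[
\sigma^2(b)=\limsup_{r\to1}\frac1{2\pi|\log(1-r)|}\int_{|z|=r}|b(z)|^2\,|dz|;
\]
\item the \emph{LIL constant}
\[
C_{\LIL}(b)=\esssup_{\theta}\ \limsup_{r\to1}
\frac{|b(re^{i\theta})|}{\sqrt{\log\frac1{1-r}\,\log\log\log\frac1{1-r}}};
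\]
\item the \emph{integral means spectrum}
\[
\beta_b(\tau)=\limsup_{r\to1}\frac1{|\log(1-r)|}
\log\int_{|z|=r}\bigl|e^{\tau b(z)}\bigr|\,|dz|,\qquad\tau\in\mathbb C.
\]
\end{itemize}

For an individual map, the three readings may disagree. O.~Ivrii
\cite[Theorem 1.2]{I} showed that the disagreement disappears when one passes
to suprema. Fix $0<k<1$. Let $\bS_k$ be the class of conformal maps of
$\mathbb D$ with $f(0)=0$, $f'(0)=1$ that extend to $k$-quasiconformal
homeomorphisms of $\mathbb C$, and put
$B_k(\tau)=\sup_{f\in\bS_k}\beta_{\log f'}(\tau)$.

\begin{theorem}[Ivrii]\label{main}
As $\tau\to0$ in the complex plane,
\[
\lim_{\tau\to0}\frac{B_k(\tau)}{|\tau|^2/4}
=\sup_{f\in\bS_k}\sigma^2(\log f')
=\sup_{f\in\bS_k}C_{\LIL}^2(\log f').
\]
\end{theorem}

The first equality was obtained in \cite{qcdim} by refining an argument of
Becker and Pommerenke. The second is credited in \cite{I} to joint work with
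I.~Kayumov. The shortest earlier proof known to us is the martingale proof of
\cite{I}, which was adapted to the Bloch unit ball in \cite{IK}. For recent
upper bounds on universal constants of this kind, see \cite{BIPS,H}.

The proof in \cite{I} passes through a fourth quantity, the average of
$|2yf''/f'|^2$ over a box in the upper half-plane. Green's identity ties this
average to the local variance of Makarov's dyadic martingale, and is also used
to compare the real and imaginary parts of the martingale. The Box Lemma,
imported from \cite{qcdim}, then ties box averages to $\sup\sigma^2$. Its proof
uses McMullen's area formula for $\sigma^2$ and a periodization argument in
each direction; see the account in \cite[Section 3]{IK}.

Two observations allow us to do without box averages. First, if the martingale
is written as a contour integral of $b$, then the same integral of $b^2$ is
also a martingale. It follows at once that the jumps have nearly the same
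variance in every direction (Theorem~\ref{cauchy}). Second, it is easier to
compare the three universal bounds with the largest $n$-step variance
$\Lambda_n$ of the martingale, defined in \eqref{Lambda}, than with each other.
The local upper bound is then a tautology, and a single periodization gives all
three lower bounds. The common value in Theorem~\ref{main} turns out to be
$\lim_n\Lambda_n$.

The remaining ideas are borrowed, although we prove what we need. The
martingale is Makarov's \cite{M90}. Theorem~\ref{pinch} is a complex-valued
form of \cite[Theorem 2.1]{I}. Periodization, locality and the smallness of the
boundary layer of a box come from the work of Astala, Ivrii, Per\"al\"a and
Prause \cite{AIPP} and from \cite{qcdim}. A supremum taken before the limit, as
in $\Lambda_n$, also appears in Hedenmalm's maximal variance \cite{H}. We quote
only Bieberbach's inequality, the law of the iterated logarithm for
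martingales, and the textbook facts on quasiconformal maps listed in
Section~\ref{sec:periodic}.

\subsection*{Notation}
The upper half-plane is $\mathbb H$. A quasiconformal map $F$ has Beltrami
coefficient $\mu_F=\bar\partial F/\partial F$, and is $k$-quasiconformal if
$\|\mu_F\|_\infty\le k$. For an interval $I=[a,a+\ell]$, we set
$A_I(w)=a+\ell w$. The constants in $\lesssim$ and $\mathcal O(\cdot)$ are
absolute unless a subscript indicates otherwise.

\section{Background on martingales}

Let $p\ge2$ be an integer. The \emph{$p$-adic intervals} are
$[lp^{-j},(l+1)p^{-j}]$ with $l\in\mathbb Z$ and $j\ge0$. The \emph{children}
of an interval $I$ are its $p$ equal parts $J$, and $\E_I$ denotes the average
over them. A \emph{$p$-adic martingale} $X$ assigns a complex number $X_I$ to
each $p$-adic $I\subset[0,1]$ so that the \emph{jumps} $\Delta_J=X_J-X_I$
satisfy $\E_I\Delta_J=0$. Write $X_j(x)=X_I$ when $x\in I$ and $|I|=p^{-j}$,
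and define
\begin{gather*}
\sigma^2(X)=\limsup_{j\to\infty}\frac1j\int_0^1|X_j|^2\,dx,\qquad
\beta_X(\tau)=\limsup_{j\to\infty}\frac1j\log\int_0^1e^{\re(\tau X_j)}\,dx,\\
C_{\LIL}(X)=\esssup_x\ \limsup_{j\to\infty}\frac{|X_j(x)|}{\sqrt{j\log\log j}}.
\end{gather*}

\begin{theorem}\label{pinch}
Let $D\ge1$. Suppose that for every $p$-adic $I\subset[0,1]$,
\[
|\Delta_J|\le D,\qquad |\E_I\Delta_J^2|\le\kappa,\qquad
m\le\E_I|\Delta_J|^2\le M.
\]
Then $\sigma^2(X)$, $C_{\LIL}^2(X)$ and $4\beta_X(\tau)/|\tau|^2$, for
$0<|\tau|\le D^{-3}$, all lie in $[m-\kappa-c,\,M+\kappa+c]$, where $c$ is an
absolute constant.
\end{theorem}

We use the law of the iterated logarithm in the following standard form
\cite{S,F}.

\begin{lemma}[Stout]\label{stout}
Let $S_j$ be a real martingale with uniformly bounded jumps, and let $s_j$ be
the sum of the conditional variances of its first $j$ jumps. Almost surely,
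either $s_j$ is bounded and $S_j$ converges, or $s_j\to\infty$ and
\[
\limsup_{j\to\infty}\frac{S_j}{\sqrt{2s_j\log\log s_j}}=1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{pinch}]
The jumps at different levels are orthogonal, so $m\le\sigma^2(X)\le M$. For
the other two quantities, the identity $2(\re z)^2=|z|^2+\re z^2$ gives
\begin{equation}\label{direction}
(m-\kappa)|\tau|^2\le2\,\E_I\bigl(\re(\tau\Delta_J)\bigr)^2\le(M+\kappa)|\tau|^2,
\qquad\tau\in\mathbb C.
\end{equation}

If $|\tau|\le D^{-3}$, then $u_J=\re(\tau\Delta_J)$ has mean zero and
$|u_J|\le D|\tau|\le1$. By Taylor's formula,
\[
\log\E_Ie^{u_J}=\tfrac12\E_Iu_J^2+\mathcal O(D^3|\tau|^3)
=\tfrac12\E_Iu_J^2+\mathcal O(|\tau|^2).
\]
Together with \eqref{direction}, this shows that
$\log\int_0^1e^{\re(\tau X_j)}dx$ increases at each step by an amount between
$(m-\kappa-c)|\tau|^2/4$ and $(M+\kappa+c)|\tau|^2/4$. The claim about
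$\beta_X$ follows.

Finally, let $\zeta$ be a root of unity and $S_j=\re(\zeta X_j)$. By
\eqref{direction}, we have $(m-\kappa)j\le2s_j\le(M+\kappa)j$. Hence, by
Lemma~\ref{stout}, for almost every $x$ the number
\[
L_\zeta(x)=\limsup_{j\to\infty}\frac{\re(\zeta X_j(x))}{\sqrt{j\log\log j}}
\]
is non-negative and its square lies in $[m-\kappa,M+\kappa]$. There are
countably many roots of unity, and
$\cos(\pi/N)|z|\le\max_{\zeta^N=1}\re(\zeta z)\le|z|$. Therefore
$\limsup_j|X_j|/\sqrt{j\log\log j}=\sup_\zeta L_\zeta$ obeys the same bounds
almost everywhere.
\end{proof}

\section{Bloch martingales and Cauchy's theorem}

Let $\bH_k$ be the class of all $k$-quasiconformal homeomorphisms of
$\mathbb C$ that are conformal on $\mathbb H$; we impose no normalization. Take
$F\in\bH_k$ and a branch $b=\log F'$ on $\mathbb H$. Bieberbach's inequality
$|a_2|\le2$, applied in the disk of radius $\im w$ about $w$, gives
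$|b'(w)|\le4/\im w$. Thus, for any interval $I=[a,a+\ell]$,
\begin{equation}\label{growth}
|b(x+iy)-b(a+i\ell)|\le4+4\log(\ell/y),\qquad x\in I,\quad0<y\le\ell.
\end{equation}

Let $\gamma_I$ be the polygonal path
$a\to a+i\ell\to a+\ell+i\ell\to a+\ell$, and put
\[
\langle h\rangle_I=\frac1{|I|}\int_{\gamma_I}h(w)\,dw,\qquad
B_I=\langle b\rangle_I.
\]
By \eqref{growth}, the integral converges absolutely when $h$ is a polynomial
in $b$. Since $\langle1\rangle_I=1$, the same estimate gives
$|B_I-b(a+i\ell)|\lesssim1$, and so
\begin{equation}\label{close}
|b(x+iy)-B_I|\lesssim1+\log(|I|/y),\qquad x\in I,\quad0<y\le|I|.
\end{equation}
From now on, $p=2^n$ with $n\ge1$.

\begin{theorem}\label{cauchy}
For every interval $I$, the jumps $\Delta_J=B_J-B_I$ to its $p$ children
satisfy
\[
\E_I\Delta_J=0,\qquad|\Delta_J|\lesssim n,\qquad|\E_I\Delta_J^2|\lesssim1.
\]
\end{theorem}

\begin{proof}
After cancellation of opposite segments, $\gamma_I-\sum_J\gamma_J$ is the
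boundary of the rectangle $I\times[\,|I|/p,|I|\,]\subset\mathbb H$. By Cauchy's
theorem,
\[
\langle h\rangle_I=\E_I\langle h\rangle_J\qquad\text{for }h=b\text{ and }h=b^2.
\]
The case $h=b$ is the first assertion. The second follows from \eqref{close},
applied to $I$ and to $J$ at a point of height $|J|$ above $J$. For the third,
note that
\[
q_I:=\langle b^2\rangle_I-B_I^2=\bigl\langle(b-B_I)^2\bigr\rangle_I=\mathcal O(1)
\]
for every interval, again by \eqref{close}. The case $h=b^2$ now gives
\[
\E_I\Delta_J^2=\E_IB_J^2-B_I^2=q_I-\E_Iq_J=\mathcal O(1).\qedhere
\]
\end{proof}

Define the \emph{$n$-step variance} and its universal bound by
\begin{equation}\label{Lambda}
V_n(F,I)=\frac{\E_I|\Delta_J|^2}{n\log2},\qquad
V_n(F)=V_n(F,[0,1]),\qquad
\Lambda_n=\sup_{F\in\bH_k}V_n(F).
\end{equation}
By Theorem~\ref{cauchy}, $\Lambda_n$ is finite. Adding a constant to $b$ does
not change the jumps. Consequently, $V_n$ is unaffected by the choice of branch
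or by post-composing $F$ with a complex affine map, and
\begin{equation}\label{invariance}
V_n(F,I)=V_n(F\circ A_I)\le\Lambda_n.
\end{equation}

\section{Applications to conformal maps}

Let $e(w)=e^{2\pi iw}$. A $k$-quasiconformal extension of $f\in\bS_k$ is a
homeomorphism of $\mathbb C\setminus\{0\}$, so it has a \emph{lift} $F\in\bH_k$
with $e\circ F=f\circ e$. For $z=e(w)\in\mathbb D$, we have
$F'(w)=zf'(z)/f(z)$. As $f(z)/z$ is continuous and zero-free on the closed
disk, its logarithm is bounded there. Hence
\begin{equation}\label{lift}
\log F'(w)=\log f'(e(w))+\mathcal O_f(1),\qquad w\in\mathbb H.
\end{equation}

\begin{theorem}\label{transfer}
There are an absolute constant $C$ and numbers $\tau_n>0$, depending only on
$n$, with the following property. If $f\in\bS_k$ has a lift $F$ such that
$m\le V_n(F,I)\le M$ for all $2^n$-adic $I\subset[0,1]$, then the numbers
\begin{equation}\label{three}
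\sigma^2(\log f'),\qquad C_{\LIL}^2(\log f'),\qquad
\frac{\beta_{\log f'}(\tau)}{|\tau|^2/4}\quad(0<|\tau|\le\tau_n)
\end{equation}
all lie in $[m-C/n,\,M+C/n]$.
\end{theorem}

\begin{proof}
Let $X_I=B_I$ be the $p$-adic martingale of $F$. If $r=e^{-2\pi y}$ with
$p^{-j-1}<y\le p^{-j}$, then \eqref{close} and \eqref{lift} give
\[
\log f'(re^{2\pi ix})=X_j(x)+\mathcal O_{f,n}(1),\qquad
|\log(1-r)|=j\log p+\mathcal O_n(1).
\]
So the numbers \eqref{three} are obtained by dividing the corresponding numbers
for $X$ by $\log p=n\log2$. By Theorem~\ref{cauchy}, we may apply
Theorem~\ref{pinch} with $D$ an absolute multiple of $n$, with $\kappa$ an
absolute constant, and with $m\log p$, $M\log p$ in place of $m$, $M$. Take
$\tau_n=D^{-3}$.
\end{proof}

\section{Periodic Beltrami coefficients}\label{sec:periodic}

It remains to find a map in $\bS_k$ whose $n$-step variance is close to
$\Lambda_n$ on every $2^n$-adic interval. We use the following facts about
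quasiconformal homeomorphisms of $\mathbb C$, for which see \cite{AIM}.
\begin{itemize}
\item[(a)] Every measurable $\mu$ with $\|\mu\|_\infty\le k$ is the Beltrami
coefficient of such a map.
\item[(b)] These maps form a group and preserve sets of zero area. If
$\mu_F=\mu_G$ a.e.\ on an open set $U$, then $F\circ G^{-1}$ is conformal on
$G(U)$. In particular, a map with $\mu=0$ a.e.\ is affine.
\item[(c)] Every sequence of $k$-quasiconformal maps fixing $0$ and $1$ has a
subsequence that converges locally uniformly to a map of the same kind, and the
inverses converge as well.
\end{itemize}

\subsection{Locality}
Consider the following rectangles in the lower half-plane:
\[
K_R=[-R,R]\times[-R,-2^{-R}],\qquad Q_n=[0,1]\times[-1,-2^{-n}].
\]

\begin{lemma}\label{local}
For every $\varepsilon>0$, there is an integer $R\ge1$ such that
$|V_1(F)-V_1(G)|<\varepsilon$ whenever $F,G\in\bH_k$ and $\mu_F=\mu_G$ a.e.\ on
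$K_R$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $F_R,G_R$ for every $R$. We may assume that
these maps fix $0$ and $1$ and, by (c), that they converge along a subsequence
to $F,G\in\bH_k$. By (b), $F_R\circ G_R^{-1}$ is conformal on
$G_R(\mathbb H\cup\operatorname{int}K_R)$, and these sets eventually contain
any compact subset of $\mathbb C\setminus G(\mathbb R)$. So the quasiconformal
map $F\circ G^{-1}$ is conformal off the null set $G(\mathbb R)$. It is
therefore affine, and $F=G$. But $V_1$ is continuous under locally uniform
convergence in $\bH_k$, by \eqref{growth} and dominated convergence. Thus
$V_1(F_R)-V_1(G_R)\to0$ along the subsequence, a contradiction.
\end{proof}

\begin{lemma}\label{layer}
Let $\delta_n$ be the supremum of $|V_n(F)-V_n(G)|$ over all $F,G\in\bH_k$ with
$\mu_F=\mu_G$ a.e.\ on $Q_n$. Then $\delta_n\to0$.
\end{lemma}

\begin{proof}
By the orthogonality of dyadic jumps and \eqref{invariance},
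\[
V_n(F)=\frac1n\sum_{j=0}^{n-1}\ \sum_{|J|=2^{-j}}|J|\,V_1(F\circ A_J),
\]
where $J$ runs over dyadic subintervals of $[0,1]$. Fix $\varepsilon$ and $R$
as in Lemma~\ref{local}. If $j\le n-R$ and $J$ is not among the first $R$ or
the last $R$ intervals of its generation, then $A_J(K_R)\subset Q_n$. Since
$\mu_{F\circ A_J}=\mu_F\circ A_J$, we get
$|V_1(F\circ A_J)-V_1(G\circ A_J)|<\varepsilon$ for such $J$. The lengths of
the remaining intervals add up to at most $R+\sum_{j\ge0}2R\,2^{-j}=5R$, and
$0\le V_1\le\Lambda_1$. Hence $\delta_n\le\varepsilon+5R\Lambda_1/n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $n$. By \eqref{invariance} and Theorem~\ref{transfer}, the numbers
\eqref{three} are at most $\Lambda_n+C/n$ for every $f\in\bS_k$.

For the opposite bound, choose $F\in\bH_k$ with $V_n(F)>\Lambda_n-1/n$. As $I$
runs over the $2^n$-adic intervals in $\mathbb R$, the rectangles $A_I(Q_n)$
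tile the strip $\{-1\le\im w<0\}$. Set
\[
\mu=\mu_F\circ A_I^{-1}\quad\text{on }A_I(Q_n),\qquad
\mu=0\quad\text{off the strip}.
\]
Then $|\mu|\le k$ and $\mu(w+1)=\mu(w)$. So
$\mu=(\nu\circ e)\,\overline{e'}/e'$ for a function $\nu$ with $|\nu|\le k$
that vanishes on $\mathbb D$. By (a), there is a map $g\in\bS_k$ with an
extension whose Beltrami coefficient is $\nu$. Its lift $G$ has $\mu_G=\mu$.
For every $2^n$-adic $I$, the coefficients of $G\circ A_I$ and $F$ agree on
$Q_n$, so
\[
V_n(G,I)=V_n(G\circ A_I)\ge\Lambda_n-1/n-\delta_n.
\]
By Theorem~\ref{transfer}, the numbers \eqref{three} for $g$ are at least
$\Lambda_n-\delta_n-(C+1)/n$.

We have shown that each of
\[
\sup_{f\in\bS_k}\sigma^2(\log f'),\qquad
\sup_{f\in\bS_k}C_{\LIL}^2(\log f'),\qquad
\frac{B_k(\tau)}{|\tau|^2/4}\quad(0<|\tau|\le\tau_n)
\]
is within $\delta_n+(C+1)/n$ of $\Lambda_n$. This error tends to zero by
Lemma~\ref{layer}. Hence $\Lambda_n$ converges, both suprema equal its limit,
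and $4B_k(\tau)/|\tau|^2$ tends to the same value as $\tau\to0$. \qed

\end{document}
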